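# A perfect set theorem for disjoint Borel uniformizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker and Dougherty constructed a closed subset of the square with uncountable sections that does not have uncountably many disjoint Borel uniformizations of bounded rank. We determine exactly which Borel sets behave in this way. In ZFC, a Borel set has uncountably many disjoint Borel uniformizations of bounded rank if and only if it has a Borel parametrization. For Borel sets with closed sections, uncountably many disjoint $\mathbf\Sigma^0_\alpha$-measurable uniformizations ($\alpha\ge2$) yield a perfect family of the same rank. It follows that the maximum number of disjoint Borel uniformizations of a Borel set with uncountable sections is finite, $\aleph_1$, or $2^{\aleph_0}$. The main tool is a minimax theorem for Baire category that holds for all Borel relations.

## 1. Introduction

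Throughout, $X$ and $Y$ are nonempty Polish spaces, $I=[0,1]$, and $\mathcal N=\omega^\omega$. For $B\subseteq X\times Y$, write $B_x=\{y:(x,y)\in B\}$ and $B^y=\{x:(x,y)\in B\}$.

A *uniformization* of $B$ is a function $u:X\to Y$ with $u(x)\in B_x$ for every $x$. A family $(u_i)$ of uniformizations is *disjoint* if the graphs are pairwise disjoint. It is *point-finite* if each point of $X\times Y$ lies on the graph of $u_i$ for only finitely many $i$.

A function has *rank at most* $\alpha$ if preimages of open sets are $\mathbf\Sigma^0_\alpha$. A family has *bounded rank* if a single $\alpha<\omega_1$ works for all its members.

A Borel map $F:X\times2^\omega\to Y$ is

* a *Cantor selection* for $B$ if each $F(x,\cdot)$ is a continuous injection of $2^\omega$ into $B_x$;
* a *Borel parametrization* of $B$ if each $F(x,\cdot)$ is a bijection of $2^\omega$ onto $B_x$.

A Borel parametrization partitions $B$ into the graphs of continuum many uniformizations $F(\cdot,a)$, all of rank at most that of $F$.

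### Previous results

* Larman [5] showed that a Borel set $B\subseteq I\times I$ whose sections are uncountable and closed, or just $\mathbf\Delta^0_2$, has $\aleph_1$ disjoint Borel uniformizations.
* Mauldin [7] showed that a Borel set with uncountable sections has a Borel parametrization if and only if it contains a Borel set all of whose sections are nonempty, compact and perfect. Further sufficient conditions, in terms of largeness of the sections, are in [6, 7].
* Becker and Dougherty [1, Theorem 1] answered questions of Mauldin by constructing a closed $B\subseteq I\times I$ with uncountable sections that has no uncountable disjoint family of uniformizations of bounded rank. Their set therefore does not have $\aleph_2$ disjoint Borel uniformizations.

To my knowledge, the last theorem is the strongest previous upper bound of this kind. It concerns one example, built from a specially chosen pair of coanalytic sets. Its proof uses a theorem of Stern, Martin's Axiom, and Shoenfield absoluteness.

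### New results

We replace the example by a characterization. All the theorems below are proved in ZFC.

**Theorem A.** *For a Borel set $B\subseteq X\times Y$, the following are equivalent.*

1. *$B$ has an uncountable disjoint family of uniformizations of bounded rank.*
2. *$B$ has an uncountable point-finite family of uniformizations of bounded rank.*
3. *$B$ has a Cantor selection.*
4. *$B$ has a Borel parametrization.*

The equivalence of (3) and (4) is essentially Mauldin's theorem. What is new is that (1), and even (2), implies them. No definability is assumed of the family as a whole. Thus the conclusion of Becker and Dougherty holds for *every* Borel set without a Borel parametrization, and for no other Borel set. We recover their theorem in Section 5.

In their setting, we can also pass from an uncountable family to a perfect one without increasing the rank.

**Theorem B.** *Let $2\le\alpha<\omega_1$. Suppose that $B\subseteq X\times Y$ is Borel with closed sections, or that $B$ is $G_\delta$. If $B$ has an uncountable point-finite family of uniformizations of rank at most $\alpha$, then it has a Cantor selection of rank at most $\alpha$. In particular, it has $2^{\aleph_0}$ disjoint uniformizations of rank at most $\alpha$.*

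We then determine the possible numbers of disjoint Borel uniformizations when the rank is unrestricted.

**Theorem C.** *Let $B\subseteq X\times Y$ be Borel with all sections uncountable. There is a largest cardinality $N(B)$ of a disjoint family of Borel uniformizations of $B$, and exactly one of the following holds.*

* (i) *$N(B)$ is finite.*
* (ii) *$N(B)=\aleph_1$, and every disjoint family of bounded rank is countable.*
* (iii) *$N(B)=2^{\aleph_0}$, and $B$ has a Borel parametrization.*

*All three cases, and all finite values, occur. Case (i) does not occur if the sections are $\sigma$-compact.*

In particular, **a Borel set with $\aleph_2$ disjoint Borel uniformizations can be partitioned into continuum many Borel uniformizations of bounded rank.**

These results rest on the following dichotomy, which I believe is also new.

**Theorem D (category minimax theorem).** *Let $P,R$ be nonempty Polish spaces and let $D\subseteq P\times R$ be Borel. Exactly one of the following holds.*

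* (a) *There is a continuous $f:\mathcal N\to R$ such that $f^{-1}(D_p)$ is meager for every $p\in P$.*
* (b) *There is a continuous $f:\mathcal N\to P$ such that $f^{-1}(D^r)$ is nonmeager for every $r\in R$.*

To prove it, we replace $\mathcal N$ by $\kappa^\omega$ for a large $\kappa$. The maps on $\kappa^\omega$ fall into a number of types that is bounded independently of $\kappa$, so one map can combine all the types. This counting is inspired by Stern's analysis of Borel sets of bounded rank in collapsing extensions [10]. The substitution $(g,w)\mapsto g\circ w$ used below is a topological form of collapsing $\kappa$, and it also appears in Miller [8]. No forcing is used in the proofs.

### Standard facts

We use the following results, with references to Kechris [3]. The spaces in (F1)–(F3) are Polish.

* **(F1)** (Montgomery, Novikov; 16.1, 22.22.) If $A\subseteq Z\times\mathcal N$ is $\mathbf\Sigma^0_\alpha$, then $\{z:A_z\text{ is nonmeager}\}$ is $\mathbf\Sigma^0_\alpha$.
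* **(F2)** (Jankov, von Neumann; 18.1.) A Borel set with all sections nonempty has a uniformization measurable for the $\sigma$-algebra generated by the analytic sets.
* **(F3)** (Reduction; 22.16.) For $\alpha\ge2$, every countable cover $(A_n)$ of a space by $\mathbf\Sigma^0_\alpha$ sets shrinks to a partition into $\mathbf\Sigma^0_\alpha$ sets $A'_n\subseteq A_n$.
* **(F4)** (Nikodym; 29.14.) In any topological space, the sets with the Baire property are closed under the Souslin operation.

## 2. Proof of Theorem D

Suppose that $f$ witnesses (a) and $f'$ witnesses (b). Then the Borel set $\{(w,z):(f'(w),f(z))\in D\}$ has all vertical sections meager and all horizontal sections nonmeager. This contradicts the Kuratowski–Ulam theorem. So at most one alternative holds.

To show that one holds, it suffices to find a *Borel* witness. Indeed, a Borel map on $\mathcal N$ is continuous on a dense $G_\delta$ set $G$. Such a $G$ is homeomorphic to $\mathcal N$, and a set $A\subseteq\mathcal N$ is meager if and only if $A\cap G$ is meager in $G$.

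By pulling $D$ back along Borel surjections $2^\omega\to P$ and $2^\omega\to R$, we may therefore also assume that $P=R=2^\omega$.

### 2.1. Names and rows

Let $\kappa$ be an infinite cardinal with the discrete topology, and let $S=\kappa^\omega$. For a finite sequence $s$, write $[s]$ for the basic open set of its infinite extensions. The spaces $S$ and $S\times S$ are completely metrizable, so they satisfy the Baire category theorem.

Call $\psi:S\to2^\omega$ a *name* if $\{h:\psi(h)(n)=1\}$ is open for every $n$. Names are Borel. Every Baire measurable map $S\to2^\omega$ agrees with a name on a comeager set: replace each of these countably many sets by an open set differing from it by a meager set.

For a Borel set $D\subseteq2^\omega\times2^\omega$ and names $\psi,\varphi$, put

$$D[\psi,\varphi]=\{(h,g)\in S\times S:(\psi(h),\varphi(g))\in D\}.$$

This set is Borel. For a name $\psi$ and $s\in\kappa^{<\omega}$, define

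$$\operatorname{Row}_D(\psi,s)=\{(\varphi,t): D[\psi,\varphi]\text{ is nonmeager in }[s]\times[t]\},$$

where $\varphi$ ranges over names and $t$ over $\kappa^{<\omega}$. Sets of this form are the *rows* of $D$ over $\kappa$.

**Lemma 1.** *For every Borel $D\subseteq2^\omega\times2^\omega$ there is a cardinal $\theta$ such that, for every infinite $\kappa$, $D$ has at most $\theta$ distinct rows over $\kappa$.*

*Proof.* We show that the Borel sets admitting such a bound include the clopen rectangles and are closed under countable unions and complements.

*Rectangles.* Let $D=U\times V$. A product of two Borel subsets of $S$ is meager if either factor is meager. If neither factor is meager, the product is comeager in a nonempty open rectangle, and so is nonmeager. Hence every row is either empty or equal to

$$\{(\varphi,t):\varphi^{-1}(V)\text{ is nonmeager in }[t]\}.$$

So $\theta=2$ works.

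*Countable unions.* If $D=\bigcup_nD_n$, then

$$\operatorname{Row}_D(\psi,s)=\bigcup_n\operatorname{Row}_{D_n}(\psi,s).$$

So if $\theta_n$ works for $D_n$, then $\prod_n\theta_n$ works for $D$.

*Complements.* Suppose that $\theta$ works for $D$, and let $E$ be the complement of $D$. A Borel set is nonmeager in $[s]\times[t]$ exactly when its complement is meager in some basic subrectangle. Thus

$$(\varphi,t)\in\operatorname{Row}_E(\psi,s)\iff\exists s'\supseteq s\ \exists t'\supseteq t\ \ (\varphi,t')\notin\operatorname{Row}_D(\psi,s').$$

Therefore $\operatorname{Row}_E(\psi,s)$ is determined by the set $\{\operatorname{Row}_D(\psi,s'):s'\supseteq s\}$ of rows of $D$. There are at most $2^\theta$ such sets, so $2^\theta$ works for $E$. ∎

### 2.2. Passing from $\mathcal N$ to $\kappa^\omega$

If $g\in S$ and $w\in\mathcal N$, then $g\circ w\in S$. For $W\subseteq S\times S$ and $g\in S$, put

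$$W(g)=\{w\in\mathcal N:(g\circ w,g)\in W\}.$$

**Lemma 2.** *Let $W\subseteq S\times S$ be Borel.*

1. *If $W$ is meager, then $W(g)$ is meager for comeager many $g$.*
2. *If $W$ is nonmeager, then $W(g)$ is nonmeager for nonmeager many $g$.*

*Proof.* (1) We may assume that $W$ is closed and nowhere dense. Each $W(g)$ is then closed. So it suffices to show, for each of the countably many $\sigma\in\omega^{<\omega}$, that

$$M_\sigma=\{g:[\sigma]\subseteq W(g)\}$$

is nowhere dense.

Given $t\in\kappa^{<\omega}$, first extend it so that $t\circ\sigma$ is defined. Choose $s'\supseteq t\circ\sigma$ and $t'\supseteq t$ such that $[s']\times[t']$ misses $W$. Extend $t'$ to a finite sequence $t''$ whose range contains the range of $s'$. There is then $\sigma'\supseteq\sigma$ with $t''\circ\sigma'=s'$.

For all $g\in[t'']$ and $w\in[\sigma']$ we have $(g\circ w,g)\in[s']\times[t']$, so $w\notin W(g)$. Hence $[t'']$ misses $M_\sigma$, as required.

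(2) The set $W$ is comeager in some $[s]\times[t]$. After extending $t$, we may assume that $s=t\circ\sigma$ for some $\sigma\in\omega^{<\omega}$. Apply (1) to $([s]\times[t])\setminus W$. It follows that $W(g)$ is comeager in $[\sigma]$ for comeager many $g\in[t]$. ∎

**Lemma 3.** *Let $E\subseteq2^\omega\times2^\omega$ be Borel and let $\psi:S\to2^\omega$ be a name.*

1. *Suppose that for every Borel $f:\mathcal N\to2^\omega$ there is an $r$ such that $f^{-1}(E^r)$ is meager. Then there is a name $\varphi:S\to2^\omega$ such that $E[\psi,\varphi]$ is meager.*
2. *The same statement holds with "nonmeager" in place of both occurrences of "meager".*

*Proof.* Let $C=2^{\omega^{<\omega}\times\omega}$, a Polish space. For $c\in C$ define $f_c:\mathcal N\to2^\omega$ by

$$f_c(w)(n)=1\iff\exists k\ \ c(w{\restriction}k,n)=1.$$

The map $(c,w)\mapsto f_c(w)$ is Borel. In case (1), let

$$H=\{(c,r):f_c^{-1}(E^r)\text{ is meager}\}.$$

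In case (2), define $H$ with "nonmeager" instead. By (F1), $H$ is Borel, and by hypothesis every $H_c$ is nonempty. Let $\rho:C\to2^\omega$ be a uniformization of $H$ as in (F2).

For $g\in S$ define $c_g\in C$ by

$$c_g(\sigma,n)=1\iff\psi(h)(n)=1\text{ for all }h\in[g\circ\sigma].$$

Each coordinate of $c_g$ depends on finitely many coordinates of $g$, so $g\mapsto c_g$ is continuous. Since $\psi$ is a name,

$$f_{c_g}(w)=\psi(g\circ w)\qquad(g\in S,\ w\in\mathcal N).$$

Every analytic subset of $C$ is obtained from closed sets by the Souslin operation. By (F4), its preimage under $g\mapsto c_g$ has the Baire property. Hence $g\mapsto\rho(c_g)$ is Baire measurable, and it agrees with a name $\varphi$ on a comeager set $G$.

Put $W=E[\psi,\varphi]$. For $g\in G$,

$$W(g)=\{w:(\psi(g\circ w),\varphi(g))\in E\}=f_{c_g}^{-1}\big(E^{\rho(c_g)}\big).$$

In case (1), this set is meager for all $g\in G$, so $W$ is meager by Lemma 2(2). In case (2), it is nonmeager for all $g\in G$, so $W$ is nonmeager by Lemma 2(1). ∎

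### 2.3. Completion of the proof

Suppose that neither (a) nor (b) has a Borel witness. Take $\theta$ for $D$ as in Lemma 1, and fix an infinite $\kappa\ge\theta$. Choose names $\psi_i$ ($i<\kappa$), with repetitions allowed, such that every row of the form $\operatorname{Row}_D(\psi,\varnothing)$ equals $\operatorname{Row}_D(\psi_i,\varnothing)$ for some $i$. Define a name $\psi^*$ by

$$\psi^*(\langle i\rangle^\frown h)=\psi_i(h).$$

Since (b) has no Borel witness, Lemma 3(1) gives a name $\varphi$ such that $D[\psi^*,\varphi]$ is meager. Restricting to the clopen set $[\langle i\rangle]\times S$ shows that $D[\psi_i,\varphi]$ is meager for each $i$. That is, $(\varphi,\varnothing)\notin\operatorname{Row}_D(\psi_i,\varnothing)$ for each $i$. By the choice of the $\psi_i$,

$$D[\psi,\varphi]\text{ is meager for every name }\psi.\tag{2.1}$$

Since (a) has no Borel witness, the transpose $E=\{(r,p):(p,r)\in D\}$ satisfies the hypothesis of Lemma 3(2). Applying that lemma to the name $\varphi$ gives a name $\psi$ such that $E[\varphi,\psi]$ is nonmeager. But $E[\varphi,\psi]$ is the transpose of $D[\psi,\varphi]$. This contradicts (2.1) and proves Theorem D. ∎

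## 3. Proofs of Theorems A and B

Fix a complete compatible metric on $Y$ and a base $(V_n)_{n\in\omega}$ with $V_0=Y$. Define a Borel injection $j:Y\to2^\omega$ by setting $j(y)(n)=1$ if and only if $y\in V_n$. By the Lusin–Souslin theorem, $j(Y)$ and $j^{-1}$ are Borel.

**Proposition 4.** *Let $B\subseteq X\times Y$ be Borel with closed sections. Suppose that $B$ has an uncountable point-finite family $(u_i)$ of uniformizations of rank at most $\alpha$. Then there are nonempty closed sets $K_x\subseteq B_x$ ($x\in X$) without isolated points such that, for every $n$, the set*

$$H_n=\{x:K_x\cap V_n\ne\varnothing\}$$

*is $\mathbf\Sigma^0_\alpha$.*

*Proof.* **Step 1: coding functions of rank at most $\alpha$.** Let $U\subseteq2^\omega\times X$ be a $\mathbf\Sigma^0_\alpha$ set that is universal for the $\mathbf\Sigma^0_\alpha$ subsets of $X$. Let $R=(2^\omega)^\omega$. For $r=(r_n)\in R$ and $x\in X$, let $e(r,x)$ be the point $y\in Y$, if there is one, such that

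$$\forall n\quad\big(y\in V_n\iff(r_n,x)\in U\big).\tag{3.1}$$

Thus $e$ is the composition of a Borel map $R\times X\to2^\omega$ with $j^{-1}$. So $e$ is a Borel function with Borel domain.

For each $i$, choose $r^i\in R$ such that $U_{r^i_n}=u_i^{-1}(V_n)$ for all $n$. Then $e(r^i,x)=u_i(x)$ for all $x$.

**Step 2: applying Theorem D.** Let $P=X\times Y$. Define a Borel set $D\subseteq P\times R$ by

$$((x,y),r)\in D\iff e(r,x)\text{ is undefined, or }e(r,x)\notin B_x,\text{ or }e(r,x)=y.$$

Then $D^{r^i}$ is exactly the graph of $u_i$.

Suppose that $f$ witnesses alternative (b). Each Borel set $f^{-1}(D^{r^i})$ is then comeager in some basic open subset of $\mathcal N$. There are uncountably many indices, so one basic open set serves for infinitely many distinct indices $i_0,i_1,\dots$. By the Baire category theorem, there is $w\in\bigcap_kf^{-1}(D^{r^{i_k}})$. The point $f(w)$ lies on the graph of every $u_{i_k}$, contradicting point-finiteness.

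Hence alternative (a) holds, with a continuous witness $f:\mathcal N\to R$. By the definition of $D$, for **every** $x\in X$ the set

$$Z_x=\{z\in\mathcal N:e(f(z),x)\text{ is defined and lies in }B_x\}$$

is comeager, and all fibers of the map

$$q_x:Z_x\to B_x,\qquad q_x(z)=e(f(z),x),$$

are meager.

**Step 3: taking supports.** Define the closed set

$$K_x=Y\setminus\bigcup\{V_n:q_x^{-1}(V_n)\text{ is meager}\}.$$

The set $q_x^{-1}(Y\setminus K_x)$ is meager. Therefore

$$K_x\cap V_n\ne\varnothing\iff q_x^{-1}(V_n)\text{ is nonmeager}.\tag{3.2}$$

Taking $n=0$ shows that $K_x\neq\varnothing$. Since $B_x$ is closed and contains the range of $q_x$, we have $K_x\subseteq B_x$. If $K_x\cap V_n$ were a singleton $\{y\}$, then

$$q_x^{-1}(V_n)\subseteq q_x^{-1}(\{y\})\cup q_x^{-1}(Y\setminus K_x)$$

would be meager, contrary to (3.2). So $K_x$ has no isolated points.

Finally, since $Z_x$ is comeager, (3.1) and (3.2) give

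$$x\in H_n\iff\{z:(f(z)_n,x)\in U\}\text{ is nonmeager}.$$

The set $\{(x,z):(f(z)_n,x)\in U\}$ is $\mathbf\Sigma^0_\alpha$ because $f$ is continuous. By (F1), so is $H_n$. ∎

The next lemma is a Cantor-scheme version of the selection argument of Kuratowski and Ryll-Nardzewski [4].

**Lemma 5.** *Let $\alpha\ge2$. Let $K_x\subseteq Y$ ($x\in X$) be nonempty closed sets without isolated points, such that each $H_n=\{x:K_x\cap V_n\ne\varnothing\}$ is $\mathbf\Sigma^0_\alpha$. Then $\{(x,y):y\in K_x\}$ has a Cantor selection of rank at most $\alpha$.*

*Proof.* We construct functions $n_s:X\to\omega$, for $s\in2^{<\omega}$, whose fibers are $\mathbf\Sigma^0_\alpha$ and which satisfy $K_x\cap V_{n_s(x)}\ne\varnothing$ for all $x$. Start with $n_\varnothing=0$.

Suppose that $n_s$ is given. Call a triple $(n,k,l)$ *admissible* if $\overline{V_k}$ and $\overline{V_l}$ are disjoint subsets of $V_n$ of diameter at most $2^{-|s|}$. For each $x$, the set $K_x\cap V_{n_s(x)}$ has at least two points. Hence the $\mathbf\Sigma^0_\alpha$ sets

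$$\{x:n_s(x)=n\}\cap H_k\cap H_l,\qquad(n,k,l)\text{ admissible},$$

cover $X$. Shrink this cover to a partition using (F3). On the piece indexed by $(n,k,l)$, put $n_{s0}=k$ and $n_{s1}=l$.

Let $F(x,a)$ be the unique point of $\bigcap_m\overline{V_{n_{a\restriction m}(x)}}$. It lies in $K_x$, because $K_x$ is closed and meets all these sets, whose diameters tend to zero. By admissibility, $F(x,\cdot)$ is continuous and injective. For open $V\subseteq Y$,

$$F^{-1}(V)=\bigcup_{s\in2^{<\omega}}\ \bigcup_{n:\ \overline{V_n}\subseteq V}\{x:n_s(x)=n\}\times[s],$$

which is $\mathbf\Sigma^0_\alpha$. ∎

**Proof of Theorem B, and of (2)⇒(3) in Theorem A.** For sets with closed sections, combine Proposition 4 and Lemma 5.

Now let $B$ be any Borel set with an uncountable point-finite family $(u_i)$ of uniformizations of rank at most $\alpha$, where $\alpha\geq2$. Let $Y'$ be the set $B$ with a Polish topology that refines its subspace topology and has the same Borel sets [3, 13.1]. If $B$ is $G_\delta$, use the subspace topology itself. The set

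$$B'=\{(x,(x',y))\in X\times Y':x=x'\}$$

is closed. The functions $u_i'(x)=(x,u_i(x))$ form a point-finite family of uniformizations of $B'$.

As maps into $X\times Y$, the $u_i'$ have rank at most $\alpha$. Choose $\beta<\omega_1$ such that all members of a countable base of $Y'$ are $\mathbf\Sigma^0_\beta$ in $X\times Y$. By induction on $\beta$, the preimage of a $\mathbf\Sigma^0_\beta$ set under a map of rank at most $\alpha$ is $\mathbf\Sigma^0_{\alpha+\beta}$. So, as maps into $Y'$, all the $u_i'$ have rank at most $\alpha'=\alpha+\beta$. In the $G_\delta$ case we may instead take $\alpha'=\alpha$.

By the case of closed sections, $B'$ has a Cantor selection $F'$ of rank at most $\alpha'$. The projection $Y'\to Y$ is continuous and maps each $B'_x$ bijectively onto $B_x$. Composing it with $F'$ gives a Cantor selection for $B$ of rank at most $\alpha'$. ∎

**The remaining implications in Theorem A.** The implications (4)⇒(1)⇒(2) are immediate.

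For (3)⇒(4), which is due to Mauldin [7], let $F$ be a Cantor selection. The maps

$$(x,a)\mapsto(x,F(x,a))\qquad\text{and}\qquad(x,y)\mapsto(x,j(y))$$

are Borel injections $X\times2^\omega\to B$ and $B\to X\times2^\omega$. The Borel Schröder–Bernstein theorem [3, 15.7] gives a Borel bijection $X\times2^\omega\to B$ that agrees at each point with the first map or with the inverse of the second. This bijection preserves the first coordinate, so its second coordinate is a Borel parametrization. ∎

## 4. Proof of Theorem C

The upper bound comes from Theorem A. For the lower bound we extend Larman's theorem by a Cantor–Bendixson argument.

**Proposition 6.** *Let $B\subseteq X\times Y$ be Borel with all sections uncountable. If $B$ has $n$ disjoint Borel uniformizations for every finite $n$, then it has $\aleph_1$ disjoint Borel uniformizations.*

*Proof.* By hypothesis, there are Borel uniformizations $w_0,w_1,\dots$ such that $\{w_k(x):k\in\omega\}$ is infinite for every $x$. Let $v_n(x)$ be the $n$-th distinct value in the sequence $(w_k(x))_k$. The $v_n$ are disjoint Borel uniformizations. Remove their graphs from $B$ to obtain a Borel set $B^\circ$, whose sections are still uncountable.

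Choose a closed set $Z\subseteq\mathcal N$ and a continuous bijection $(h_X,h_Y):Z\to B^\circ$ [3, 13.7]. For $x\in X$, define the tree

$$T_x=\{\sigma\in\omega^{<\omega}:x\in\overline{h_X(Z\cap[\sigma])}\}.$$

The map $x\mapsto T_x$ is Borel. Since $Z$ is closed and $h_X$ is continuous, the set $[T_x]$ of infinite branches is $\{z\in Z:h_X(z)=x\}$. Thus $h_Y$ maps $[T_x]$ bijectively onto $B^\circ_x$.

For a tree $T$, let $T'$ be the subtree of nodes that have two incompatible extensions in $T$. Put $T_x^0=T_x$ and $T_x^{\xi+1}=(T_x^\xi)'$, and take intersections at limit ordinals. By induction, $x\mapsto T_x^\xi$ is Borel for each $\xi<\omega_1$.

A node of $T\setminus T'$ lies on at most one branch of $T$, so each step removes only countably many branches. Hence $T_x^\xi\ne\varnothing$ for all $x$ and all $\xi<\omega_1$.

If $T=T'\ne\varnothing$, there is a canonical injection $e_T:2^\omega\to[T]$. Put $\tau_\varnothing=\varnothing$, and let $(\tau_{s0},\tau_{s1})$ be the first pair of incompatible extensions of $\tau_s$ in $T$, in a fixed enumeration of pairs. Then set $e_T(a)=\bigcup_m\tau_{a\restriction m}$. The map $(T,a)\mapsto e_T(a)$ is Borel.

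Enumerate $\omega^{<\omega}$ as $(\sigma_n)$, and fix distinct points $a_\xi\in2^\omega$ for $\xi<\omega_1$. Define

$$u_\xi(x)=\begin{cases}v_n(x)&\text{if }n\text{ is least such that }\sigma_n\in T_x^\xi\setminus T_x^{\xi+1},\\[2pt] h_Y\big(e_{T_x^\xi}(a_\xi)\big)&\text{if }T_x^\xi=T_x^{\xi+1}.\end{cases}$$

Each $u_\xi$ is a Borel uniformization of $B$. Fix $x$ and $\xi<\eta$. We check that $u_\xi(x)\ne u_\eta(x)$.

* If both values come from the first clause, they use different $n$, because a node is removed at most once.
* If both come from the second clause, then $T_x^\xi=T_x^\eta$. The values differ because $a_\xi\ne a_\eta$.
* Otherwise, exactly one of the two values lies in $B^\circ_x$. ∎

We also need a simple way to rule out parametrizations.

**Lemma 7.** *If $B$ has a Borel parametrization and $Q\subseteq Y$ is countable, then $B$ has a Borel uniformization with no values in $Q$.*

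*Proof.* Let $F$ be a Borel parametrization. The Borel set $\{(x,a):F(x,a)\notin Q\}$ has cocountable sections. Borel sets with all sections nonmeager have Borel uniformizations [3, 18.6], so this set has one, say $x\mapsto a(x)$. Take $u(x)=F(x,a(x))$. ∎

**Proof of Theorem C.** The three cases are mutually exclusive. Every disjoint family has size at most $|Y|\le2^{\aleph_0}$, so if $B$ has a Borel parametrization then (iii) holds.

Suppose that it has none. By Theorem A, a disjoint family has only countably many members of rank at most $\alpha$, for each $\alpha<\omega_1$. So every disjoint family of Borel uniformizations has size at most $\aleph_1$. If the sizes of the finite disjoint families are bounded, then (i) holds. Otherwise (ii) holds by Proposition 6.

Next, suppose that the sections are $\sigma$-compact. By the Arsenin–Kunugui theorem [3, 18.18], a Borel set with nonempty $\sigma$-compact sections has a Borel uniformization. Removing its graph from $B$ leaves a Borel set whose sections are again uncountable and $\sigma$-compact. Iterating rules out (i).

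It remains to give examples. The set $I\times2^\omega$ satisfies (iii). Let $A\subseteq I\times I$ be a Borel set with nonempty sections and no Borel uniformization; such sets are classical [3, §18]. For a countable discrete space $Q$, let

$$Y=(I\times2^\omega)\sqcup Q,\qquad B=(A\times2^\omega)\cup(I\times Q)\subseteq I\times Y.$$

The sections of $B$ are uncountable, and no Borel uniformization of $B$ avoids $Q$. By Lemma 7, $B$ has no Borel parametrization. The constant functions into $Q$ show that $N(B)\geq|Q|$. So (ii) holds if $Q$ is infinite.

If $|Q|=n$ is finite, then $N(B)=n$. Indeed, given $n+1$ disjoint Borel uniformizations, choosing at each $x$ the first value outside $Q$ would give a Borel uniformization avoiding $Q$. ∎

## 5. Consequences and limits

**The Becker–Dougherty theorem.** Let $D_1,D_2\subseteq I$ be *any* two disjoint coanalytic sets that cannot be separated by a Borel set.

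For each analytic $A\subseteq I$ there is a closed subset of $I\times I$ whose section at $x$ is uncountable if $x\in A$, and is contained in $\mathbb Q$ otherwise [1, Lemma 5]. As in [1] and [7], apply this to $I\setminus D_1$ and $I\setminus D_2$. Compress the two sets affinely into $I\times[0,1/3]$ and $I\times[2/3,1]$, respectively, and let $B$ be their union. Then $B$ is closed and has uncountable sections.

If $u$ were a Borel uniformization of $B$ with only irrational values, the Borel set $\{x:u(x)>1/2\}$ would contain $D_1$ and miss $D_2$. So by Lemma 7, $B$ has no Borel parametrization. By Theorem A, it has no uncountable disjoint family of uniformizations of bounded rank, and not even a point-finite one. This gives [1, Theorem 1], with no special choice of $D_1$ and $D_2$.

**Corollary 8.** *The statement "every Borel set with $2^{\aleph_0}$ disjoint Borel uniformizations has a Borel parametrization" is equivalent to the negation of the Continuum Hypothesis.*

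*Proof.* If CH fails, such a set must fall under Theorem C(iii). If CH holds, any set satisfying Theorem C(ii) is a counterexample. ∎

**Corollary 9.** *A coanalytic set with $\aleph_2$ disjoint Borel uniformizations has a Cantor selection.*

*Proof.* By the boundedness theorem for coanalytic ranks [3, 35.23], the set is a union of Borel sets $B_\xi$ ($\xi<\omega_1$) such that each of its analytic subsets lies in some $B_\xi$. Assign to each of the given uniformizations a pair $(\xi,\alpha)$ such that its graph lies in $B_\xi$ and its rank is at most $\alpha$. There are only $\aleph_1$ pairs, so some pair is used uncountably often. Apply Theorem A to that $B_\xi$. ∎

Finally, three natural weakenings of the hypotheses in the implication (2)⇒(3) of Theorem A are not possible in ZFC.

1. *The bound on the rank cannot be dropped.* This is Theorem C(ii).

2. *"Borel" cannot be replaced by "coanalytic".* If $V=L$, there is an uncountable coanalytic set $C\subseteq I$ with no perfect subset [2, Chapter 25]. Then $I\times C$ has uncountably many constant uniformizations but no Cantor selection.

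3. *"Point-finite" cannot be replaced by "point-countable".* Assume CH and enumerate $I$ without repetition as $\{x_\xi:\xi<\omega_1\}$. Let $B$ be the closed set constructed at the start of this section. For each $\xi$, choose distinct points $y_{\xi,\gamma}\in B_{x_\xi}$ for $\gamma<\omega_1$. Put $u_\gamma(x_\xi)=y_{\xi,\gamma}$ if $\xi<\gamma$, and $u_\gamma(x_\xi)=\min B_{x_\xi}$ otherwise. Each $u_\gamma$ differs from one fixed Borel function on a countable set, so the family has bounded rank. Each point lies on the graph of $u_\gamma$ for only countably many $\gamma$. Yet $B$ has no Cantor selection.
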